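\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\title{Crowd Wisdom with Many Answers: A Reciprocity Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Experts report their beliefs about a state and predict the average belief of their
peers. An analyst knows neither the prior nor the experts' experiments, which may all differ.
I give an explicit rule, based on head-to-head comparisons of states, which is within a
constant factor as efficient as observing every signal and knowing the model. If signals are
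conditionally independent with likelihood ratios at most $L$, any error probability
$\delta\le 1/4$ that such an observer can guarantee is guaranteed by the rule with a crowd
$\lceil 16L^{10}\rceil$ times as large, whatever the prior and the number of states. A second
version allows unbounded and partly dependent signals. A third uses only votes, confidence and
predicted vote shares, and works for any number of answers. Ordinal reports and hypothetical
beliefs alone suffice with up to three answers. With $m\ge 4$ answers, no rule using them can
guarantee an accuracy above $3/m$.
\end{abstract}

\section{Introduction}

Suppose a panel of physicians is shown one patient, and there are many candidate diagnoses.
Some panelists are specialists, others know little, and an outside analyst cannot tell which
are which. She does not know how common each disease is, or what evidence the panelists tend to
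see under each. She has no track records. All she can do is run one survey, asking the panelists
what they think and what they expect their colleagues to think.

This paper asks how much the analyst loses by being so ignorant. The benchmark is an
\emph{omniscient observer}, who sees every expert's signal and knows how signals are generated.

The second survey question is known to be essential. Beliefs about the state do not in general
reveal it, even in an infinite population \citep{PSM2017,ABS2020}. With two states and an
infinite population, \citet{PSM2017} show that the truth is the answer which is more popular
than the crowd predicts. With more states their guarantee needs an extra hypothesis, and later
work has taken a different route. \citet{Libgober}, \citet{PM2022} and \citet{CMP2021} first
reconstruct what the population would report in every state, by solving a linear system or an
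eigenvector problem, and then match the data to a state. These are results about large
populations, and they need the full belief vector of each type. The regression methods also
need at least as many linearly independent beliefs as there are states. They do not say whether
a given finite panel can come close to the omniscient observer.

My main result is that it can, and that nothing has to be reconstructed. Let $b_i$ be the belief
of expert $i$, and let $a_i$ be her prediction of her peers' average belief. Say that state
$\theta$ beats state $\omega$ if
\begin{equation}\label{eq:T}
T(\theta,\omega)=\sum_{i=1}^n\left(a_i(\omega)\sqrt{\frac{b_i(\theta)}{b_i(\omega)}}
-a_i(\theta)\sqrt{\frac{b_i(\omega)}{b_i(\theta)}}\right)>0,
\end{equation}
and select the state that beats all others. Theorem \ref{thm:main} shows that, for conditionally
independent signals, this rule matches the omniscient observer once the crowd is enlarged by a
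constant factor. The factor depends only on how strong a single signal can be. It does not
depend on the prior, the number of states, or the way expertise is distributed. As signals
become weak, the rule attains the optimal error exponent.

The reason is a symmetry I call \emph{reciprocity}. Before the state is drawn, two randomly
chosen experts are as likely to disagree in one direction as in the other. The state breaks this
symmetry, because it overrepresents each opinion in proportion to the probability that the
opinion assigns to it. With a suitable normalization, the break always favors the truth.
Changing the normalization gives a rule for unbounded and partly dependent signals
(Theorem \ref{thm:robust}).

The same idea addresses the multiple-choice problem in the form posed by \citet{PSM2017}, where
respondents give a vote, a confidence and predicted vote shares. A one-line rule recovers the
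truth from these reports for any number of answers and signals, provided someone votes for it
(Theorem \ref{thm:votes}). Perhaps more surprisingly, whether the confidence report is needed
depends on the number of answers. Votes and hypothetical beliefs identify the state when there
are at most three. With $m\ge4$, even complete rankings and exact knowledge of all hypothetical
beliefs cannot guarantee an accuracy above $3/m$ (Theorem \ref{thm:ordinal}).

\section{Preliminaries}\label{sect:model}

The state lies in a set $\Theta$ and has a prior $p$ with full support. The set is finite, with
$m\ge2$ elements, except where I say otherwise. There are $n\ge2$ experts, and expert $i$
observes a signal $s_i$ in some measurable space. The joint distribution of the state and the
signals is common knowledge among the experts and unknown to the analyst. I write
$\Prob_\theta$ and $\E_\theta$ for probability and expectation conditional on state $\theta$,
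and $\mathcal I_i(\theta)$ for the distribution of $s_i$ in that state. Unless stated otherwise,
expert $i$ reports
\[
b_i(\theta)=\Prob[\theta\mid s_i]\qquad\text{and}\qquad
a_i(\theta)=\frac1{n-1}\sum_{j\ne i}\E[b_j(\theta)\mid s_i].
\]
Following \citet{Libgober}, I call $b_i$ her \emph{state belief}. The \emph{prediction} $a_i$ is
the mean of her hypothetical belief, that is, of her belief about the belief of a random peer.

\begin{defn}
A \emph{margin} is a function $M(\theta,\omega)=-M(\omega,\theta)$ computed from the reports.
The associated \emph{rule} selects the state $\theta$ with $M(\theta,\omega)>0$ for all
$\omega\ne\theta$. There is at most one such state. If there is none, I count an error.
\end{defn}

Two identities drive the analysis. The first is Bayes' rule: for any bounded function $h$,
\begin{equation}\label{eq:bayes}
p(\theta)\,\E_\theta[h(s_i)]=\E[b_i(\theta)h(s_i)].
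\end{equation}
For the second, let $(I,J)$ be a uniformly random ordered pair of distinct experts, drawn
independently of everything else. Define the \emph{imbalance} of expert $i$ as
$R_i=b_i(\theta)a_i(\omega)-b_i(\omega)a_i(\theta)$, and let $\psi_i$ be a bounded function of
$s_i$. By iterated expectations, and because $(I,J)$ and $(J,I)$ have the same law,
\begin{equation}\label{eq:recip}
\sum_i\E[R_i\psi_i]=\frac n2\,
\E\Big[\big(b_I(\theta)b_J(\omega)-b_I(\omega)b_J(\theta)\big)(\psi_I-\psi_J)\Big].
\end{equation}
Taking $\psi\equiv1$ gives reciprocity: imbalances cancel ex ante. If instead $\psi_i$ is a
common increasing function of the odds $b_i(\theta)/b_i(\omega)$, the two factors on the right
have the same sign, so the sum is nonnegative. Neither identity uses any form of independence.

\begin{example}\label{ex:main}
There are three equally likely states and three signals, drawn conditionally i.i.d. Let the rows
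of $B$ be the state beliefs, and let the rows of $Q$ be the beliefs about a peer's signal:
\[
B=\frac1{20}\begin{pmatrix}14&3&3\\1&10&9\\5&7&8\end{pmatrix},\qquad
Q=BB^T=\frac1{400}\begin{pmatrix}214&71&115\\71&182&147\\115&147&138\end{pmatrix}.
\]
The columns of $B$ are the signal distributions, and type $s$ votes for state $s$. Suppose the
state is $3$, so a large crowd has vote shares $(3,9,8)/20$. The plurality, the
confidence-weighted vote and the average belief all favor state $2$. The vote shares exceed
their average predictions by $(-1001,573,428)/8000$, so state $2$ is also the most surprisingly
popular. Since $Q$ is symmetric, the prediction-normalized vote of \citet{PSM2017} agrees with
the plurality. All of these methods fail. I return to the example in Section \ref{sect:votes}.
\end{example}

\subsection{Discussion}

Experts are never asked for the prior, or for what their peers would believe if a given state
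were true. They may all observe a public signal in addition to their private ones. In that case
the results apply conditional on its realization, so shared information of this kind is allowed.
I assume truthful reporting and do not study incentives.

\section{Identifying the State if Signals Are Bounded}\label{sect:main}

Say that signals are \emph{$L$-bounded} if
$\mathcal I_i(\theta)\le L\,\mathcal I_i(\omega)$ as measures, for every expert and every pair
of states. The analyst does not need to know $L$. I measure the crowd's information by the
Bhattacharyya distances
\[
\beta_i(\theta,\omega)=-\log\int\sqrt{d\mathcal I_i(\theta)\,d\mathcal I_i(\omega)},\qquad
\beta(\theta,\omega)=\sum_i\beta_i(\theta,\omega).
\]
For conditionally independent signals, $e^{-\beta(\theta,\omega)}$ is the classical bound on the
probability that $\omega$ has a higher likelihood than the true state $\theta$. An
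\emph{$r$-fold replica} of the crowd has $r$ conditionally independent experts with experiment
$\mathcal I_i$ for each $i$.

\begin{theorem}\label{thm:main}
Let $\Theta$ be finite or countable, and let signals be conditionally independent and
$L$-bounded. The margin $T$ in \eqref{eq:T} has the following properties.
\begin{itemize}
\item[(a)] For all $\theta\ne\omega$,
\[
\Prob_\theta[T(\theta,\omega)\le0]\le\exp\big(-\beta(\theta,\omega)/L^9\big).
\]
\item[(b)] Suppose an omniscient observer has a procedure whose error probability is at most
$\delta\le1/4$ in every state. Then on any $r$-fold replica with $r\ge16L^{10}$, the rule based
on $T$ has error probability at most $\delta$ in every state.
\item[(c)] Suppose $\Theta$ is finite and all experts have the same experiment. As $n\to\infty$,
the exponential rate at which the rule's largest error probability decays is at least $L^{-11}$
times the best rate available to an omniscient observer.
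\end{itemize}
\end{theorem}

To see why the theorem holds, note that the $i$th term of $T$ equals
$R_i/\sqrt{b_i(\theta)b_i(\omega)}$. By \eqref{eq:bayes}, conditioning on $\theta$ weights this
term by $b_i(\theta)$. The result is $R_i\psi_i$ with $\psi_i=\sqrt{b_i(\theta)/b_i(\omega)}$.
This is increasing in the odds, so by \eqref{eq:recip} the expected margin of the truth is
nonnegative. Dividing by the geometric mean also makes the prior enter $T$, explicitly, only
through the positive factor $\sqrt{p(\theta)p(\omega)}$. The rest of the proof shows that, after
this factor is removed, the mean and the variance of $T$ are both of order
$\beta(\theta,\omega)$.

\subsection{How Large Must the Crowd Be?}

Part (a) has three consequences worth noting. First, the crowd can be far smaller than the
number of states. If $\beta(\theta,\omega)\ge n\beta_0$ for all pairs, then
$n\ge L^9\beta_0^{-1}\log(m/\delta)$ experts suffice for error probability $\delta$. Second, the
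informed can be a vanishing minority. If only $\sqrt n$ experts observe a fixed informative
experiment and the others observe nothing, the average belief converges to the prior in every
state. The error probability is nevertheless exponentially small in $\sqrt n$. Third, the bound
does not refer to the number of states at all. Appendix \ref{app:real} uses this to estimate a
real-valued state at the rate $n^{-1/2}$.

\subsection{Relaxing Boundedness and Independence}

When beliefs can be extreme, a single term may dominate $T$. An arithmetic normalization avoids
this. Define
\begin{equation}\label{eq:U}
U(\theta,\omega)=\sum_i\frac{b_i(\theta)a_i(\omega)-b_i(\omega)a_i(\theta)}
{b_i(\theta)+b_i(\omega)},
\end{equation}
with $0/0=0$. Each term lies in $[-1,1]$. Write $u_i=b_i(\theta)+b_i(\omega)$ and
$x_i=b_i(\theta)/u_i$, with $x_i=1/2$ if $u_i=0$. The crowd's \emph{disagreement} about the pair
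is
\[
D(\theta,\omega)=\frac{n}{2p(\theta)}\,\E\big[u_Iu_J(x_I-x_J)^2\big].
\]

\begin{theorem}\label{thm:robust}
For every joint distribution of the state and the signals,
$\E_\theta[U(\theta,\omega)]=D(\theta,\omega)\ge0$. Suppose further that the experts can be
partitioned into $\chi$ groups, with conditionally independent signals within each group and
arbitrary dependence across groups. Then for all $\eta\in[0,1]$,
\[
\E_\theta\big[e^{-\eta U(\theta,\omega)/\chi}\big]\le e^{-\eta(1-\eta)D(\theta,\omega)/\chi}.
\]
\end{theorem}

Taking $\eta=1/2$ bounds the error probability in state $\theta$ by
$\sum_{\omega\ne\theta}e^{-D(\theta,\omega)/(4\chi)}$. Taking $\eta=1$ shows that the analyst can
assess her own accuracy. By Markov's inequality, for any $\alpha\in(0,1)$ the set
\[
\Big\{\theta:\ U(\omega,\theta)<\chi\log\frac{m-1}{\alpha}\ \text{ for all }\omega\ne\theta\Big\}
\]
contains the truth with probability at least $1-\alpha$. This holds at every sample size, for
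every prior and all experiments. Conditional independence is the case $\chi=1$.

It remains to relate disagreement to information. Let
$o_j=\int\min_\theta d\mathcal I_j(\theta)$ be the overlap of the signal distributions of expert
$j$, and let $\kappa=\min_i\frac1{n-1}\sum_{j\ne i}o_j^2$.

\begin{prop}\label{prop:info}
Suppose signals are conditionally independent.
\begin{itemize}
\item[(a)] $\displaystyle D(\theta,\omega)\ge\kappa\,
\frac{p(\theta)p(\omega)^2}{(p(\theta)+p(\omega))^2}\sum_i\big(1-e^{-\beta_i(\theta,\omega)}\big)$.
\item[(b)] Suppose all experts have the same experiment, and distinct states induce distinct
signal distributions. Discard the states to which every expert assigns probability zero, and
apply the rule based on $U$. Its error probability is exponentially small in $n$.
\end{itemize}
\end{prop}

Part (b) covers every i.i.d.\ environment in which the state can be learned at all. For a
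heterogeneous sequence of experts with overlaps bounded away from zero, part (a) shows that the
rule is consistent whenever the sum there diverges for every pair of states. If the sum
converges for some pair, the two signal sequences have laws that are not mutually singular
\citep{Kakutani}, and no procedure is consistent.

\section{The Case of Votes}\label{sect:votes}

Surveys rarely elicit a whole belief vector. Suppose now that each expert almost surely has a
unique most likely state $v_i$, her \emph{vote}. She reports this vote, her \emph{confidence}
$c_i=b_i(v_i)$, and her predicted vote shares
$q_i(\omega)=\frac1{n-1}\sum_{j\ne i}\Prob[v_j=\omega\mid s_i]$. Define
\begin{equation}\label{eq:V}
V(\theta,\omega)=\sum_{i:\,v_i=\theta}\frac{q_i(\omega)}{c_i}
-\sum_{i:\,v_i=\omega}\frac{q_i(\theta)}{c_i}.
\end{equation}
In words, an answer wins if its supporters expect more of the opposing camp than the opposing
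camp expects of them, with each prediction divided by the respondent's confidence.

\begin{theorem}\label{thm:votes}
For every joint distribution of the state and the signals, and all $\theta\ne\omega$,
\[
\E_\theta[V(\theta,\omega)]=\frac n{p(\theta)}\,
\E\Big[\one\{v_I=\omega,\,v_J=\theta\}\Big(1-\frac{b_I(\theta)}{b_I(\omega)}\Big)\Big]\ge0.
\]
Suppose signals are conditionally i.i.d.\ and $\Prob[v_1=\theta]>0$. Apply the rule based on $V$
to the answers that receive votes. In state $\theta$, its error probability is exponentially
small in $n$.
\end{theorem}

Some condition like $\Prob[v_1=\theta]>0$ is unavoidable, since two answers that never receive a
vote can be interchanged without changing any report. In Example \ref{ex:main}, as
$n\to\infty$ in state $3$,
\[
\frac{V(3,1)}n\to\frac{115}{400}\Big(1-\frac3{14}\Big)>0,\qquad
\frac{V(3,2)}n\to\frac{147}{400}\Big(1-\frac9{10}\Big)>0.
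\]
The rule therefore finds the truth.

\subsection{Can Confidence Be Dropped?}

The surprisingly popular algorithm does not use confidence. To see whether any algorithm can do
without it, I return to the framework of \citet{Libgober}. There is a continuum of experts with
a common experiment $\mathcal I:\Theta\to\Delta(S)$, where $S$ is a finite set of types. The
state belief matrix is $B=(b_s(\theta))$, and the hypothetical belief matrix is
$Q=B\mathcal I$. The analyst observes $Q$, the vote of each type, and the realized distribution
of types $\mathcal I(\theta)$. She does not observe $B$. Call $(p,\mathcal I)$ \emph{regular} if
its entries are positive, $B$ has rank $m$, each type has a unique vote, and each state receives
the vote of some type.

\begin{theorem}\label{thm:ordinal}
\begin{itemize}
\item[(a)] If $m\le3$, these data determine the true state among regular environments.
\item[(b)] Let $m\ge4$ and $\varepsilon>0$. Consider any measurable, possibly randomized
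procedure that uses these data and each type's complete ranking of the states. There is a
regular environment with $|S|=m$ in which it is correct with ex-ante probability at most
$3/m+\varepsilon$.
\end{itemize}
\end{theorem}

When $|S|=m$, types correspond to votes, so $Q$ is exactly the matrix of predicted vote shares.
When $|S|>m$, part (a) uses predictions about types, which are finer. Higher-order beliefs about
types are functions of $Q$, so eliciting them would not help in part (b).

The intuition is geometric. The matrix $Q$ determines the environment up to an orthogonal
transformation of $\mathbb R^m$, and the realized distribution fixes one axis. With three states
a single angle remains, and beliefs are monotone in it. With more states there is enough freedom
to hide $m-2$ answers in one indistinguishable cluster. Theorem \ref{thm:votes} applies to every
regular environment, so one further number per respondent raises the guarantee from at most
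$3/m$ to $1$.

\section{Comparison to the Regression Approach}

\citet{Libgober} recovers $\mathcal I=(B^TB)^{-1}B^TQ$ and then finds the prior as an
eigenvector. \citet{CMP2021} use a similar inversion to recover the average belief in each
state. Both learn what would have happened in every state, whereas the rules here learn only
which state occurred. This is why the rules need no rank condition and fewer respondents. It
also makes them stable. An arbitrary change in one expert's reports moves $U$ by at most $2$.
Each margin is linear in the predictions, so errors in them that have mean zero given the
signals and the state leave its expectation unchanged.

Regression has its own advantages. It delivers the experiment itself, and the equation
$Q=B\mathcal I$ survives when experts hold different priors. Reciprocity requires a common
prior. Moreover, when experts are identical, reports are exact, and the sample contains $m$
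independent beliefs, inversion can recover the prior exactly, and then no constant factor is
lost. The gains in this paper concern heterogeneous panels, many states, and coarse reports.

\section{Related Literature}

\subsection{Predictions of Peer Reports}

The symmetry of the joint distribution of two signals is used by \citet{PSM2017},
\citet{PM2022} and \citet{Libgober} to recover the ex-ante distribution of types. A related idea
underlies the characterization of common priors in \citet{Samet}. What I add is that a
normalized failure of this symmetry has a known sign and concentrates. With two states, $U$
reduces to $\sum_i(b_i(\theta)-a_i(\theta))$, the surprisingly confident rule of
\citet{WMH2022}. For many answers, \citet{PSM2017} assume one signal per answer, and that the
supporters of each answer assign it a higher probability than anyone else does.
Example \ref{ex:main} violates this hypothesis, and Theorem \ref{thm:votes} does not need it.
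\citet{HMSS2021} apply surprising popularity to rankings, and \citet{HMP2024} bound its sample
complexity in parametric ranking models. \citet{Ai2025} use second-order information with
heterogeneous agents whose errors are symmetric across answers.

The closest general result is that of \citet{CMP2021}, who use the same reports as
Section \ref{sect:main}. They allow limited correlation and some misspecification, and they
require beliefs of full rank and limiting average beliefs that differ across states. To my
knowledge, no earlier rule has been shown to match the omniscient observer up to a factor
independent of the prior and the number of states.

\subsection{Robust Aggregation}

\citet{ABS2018} study worst-case regret for a binary state, and \citet{Kong2024} adds peer
expectations, mainly for two experts. \citet{FMNW2025} study richer queries when information
consists of overlapping independent pieces, and \citet{PS2019} use predictions to correct for
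shared information. My criterion is different: I ask how many more experts the analyst needs.

\subsection{Testing Methods}

Several tools come from statistics. The symmetrization in \eqref{eq:recip} is the method of
exchangeable pairs, applied to concentration by \citet{Chatterjee}. Square roots of likelihood
ratios appear in the bridge estimators of \citet{MengWong} and the robust tests of
\citet{BBS2017}. The estimator in Appendix \ref{app:real} is the tournament of \citet{Birge}.
The treatment of dependent groups follows \citet{Janson}.

\section{Conclusion}

With bounded and conditionally independent signals, not knowing the informational environment
costs the analyst only a constant factor in the size of the crowd. She can obtain this guarantee
by comparing two answers at a time. If she wants a multiple-choice survey with four or more
options, votes and predictions are not enough, but adding confidence is.

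Three questions remain open. The powers of $L$ in Theorem \ref{thm:main} are surely not the best
possible, and I do not know the correct dependence on $L$. The benchmark there is the error
probability in the worst state, and a comparison with the ex-ante Bayes risk would require a
rule that also uses the prior. Finally, under arbitrary correlation the truth wins each contest
in expectation (weakly), but this does not make it win with high probability. Latent factors
that affect much of the crowd without being public may require richer questions.

\appendix
\section{Proofs of the Main Results}

Let $P_i$ be the ex-ante law of $s_i$. Then $f_{i\theta}=b_i(\theta)/p(\theta)$ is the density of
$\mathcal I_i(\theta)$ with respect to $P_i$, and $\sum_\theta p(\theta)f_{i\theta}=1$. Under
conditional independence, the law of $(s_i,s_j)$ has density
\begin{equation}\label{eq:K}
K_{ij}(s,s')=\sum_\theta p(\theta)f_{i\theta}(s)f_{j\theta}(s')\ \in\
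\Big[\inf_\theta f_{j\theta}(s'),\ \sup_\theta f_{j\theta}(s')\Big]
\end{equation}
with respect to $P_i\otimes P_j$. When a pair $\theta\ne\omega$ is fixed, I write
$f_i=f_{i\theta}$ and $g_i=f_{i\omega}$, and drop the arguments of $\beta_i$ and $\beta$. Note
that $\E[(\sqrt{f_i}-\sqrt{g_i})^2]=2(1-e^{-\beta_i})$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By $L$-boundedness, every $f_{i\theta}$ and every $K_{ij}$ lies in $[1/L,L]$. Put
$\lambda_i=\frac12\log(f_i/g_i)$, so that $|\lambda_i|\le\frac12\log L$. Let
$F_i=a_i(\theta)/p(\theta)$ and $G_i=a_i(\omega)/p(\omega)$, which also lie in $[1/L,L]$. Then
\[
T(\theta,\omega)=\sqrt{p(\theta)p(\omega)}\sum_iw_i,\qquad
w_i=G_ie^{\lambda_i}-F_ie^{-\lambda_i}.
\]
Each $w_i$ is a function of $s_i$, so the $w_i$ are independent under $\Prob_\theta$.

\smallskip\noindent\emph{Step 1: Elementary bounds.}
Since $e^{-\beta_i}=\E_\theta[e^{-\lambda_i}]\ge L^{-1/2}$, and
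$ye^{-y/2}\le1-e^{-y}\le y$ for $y\ge0$,
\begin{equation}\label{eq:hell}
2L^{-1/4}\beta_i\le\E[(\sqrt{f_i}-\sqrt{g_i})^2]\le2\beta_i.
\end{equation}
Write $(f_i-g_i)^2=(\sqrt{f_i}-\sqrt{g_i})^2(\sqrt{f_i}+\sqrt{g_i})^2$. The second factor is at
most $4L\min(f_i,g_i)$, and its expectation is at most $4$. Hence, using Cauchy--Schwarz for the
last bound,
\begin{equation}\label{eq:chi}
\E\frac{(f_i-g_i)^2}{g_i}\le8L\beta_i,\qquad
\E\frac{(f_i-g_i)^2}{f_i}\le8L\beta_i,\qquad
\E|f_i-g_i|\le2\sqrt{2\beta_i}.
\end{equation}

\smallskip\noindent\emph{Step 2: The mean.}
We have $f_iw_i=e^{\lambda_i}(f_iG_i-g_iF_i)$. As in \eqref{eq:recip},
\[
\sum_i\E_\theta w_i=n\E\big[e^{\lambda_I}(f_Ig_J-g_If_J)\big]
=\frac n2\E\big[(e^{\lambda_I}-e^{\lambda_J})(f_Ig_J-g_If_J)\big].
\]
The last integrand is nonnegative, because
$f_Ig_J-g_If_J=g_Ig_J(e^{2\lambda_I}-e^{2\lambda_J})$. As $K_{ij}\ge1/L$, its expectation is at
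least $1/L$ times its expectation when $s_I$ and $s_J$ are drawn independently from $P_I$ and
$P_J$. Under that law, undo the symmetrization and integrate out $s_J$. This gives
\[
\sum_i\E_\theta w_i\ge\frac1L\sum_i\E[e^{\lambda_i}(f_i-g_i)]
=\frac1L\sum_i\E\big[(1+e^{\lambda_i})(\sqrt{f_i}-\sqrt{g_i})^2\big],
\]
where the equality comes from subtracting $\E[f_i-g_i]=0$. Now use
$1+e^{\lambda_i}\ge1+L^{-1/2}\ge2L^{-1/4}$ and \eqref{eq:hell} to obtain
\begin{equation}\label{eq:mean}
\sum_i\E_\theta w_i\ge4L^{-3/2}\beta.
\end{equation}

\smallskip\noindent\emph{Step 3: The second moment.}
Write $w_i=(F_i+G_i)\sinh\lambda_i+(G_i-F_i)\cosh\lambda_i$. In the first term,
$F_i+G_i\le2L$, and by \eqref{eq:chi},
\[
\E_\theta\sinh^2\lambda_i=\tfrac14\E[(f_i-g_i)^2/g_i]\le2L\beta_i.
\]
In the second term, $\cosh\lambda_i\le\sqrt L$, and
\[
G_i-F_i=\frac1{n-1}\sum_{j\ne i}\int K_{ij}(s_i,\cdot)\,(g_j-f_j)\,dP_j.
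\]
Since $g_j-f_j$ integrates to zero, I may subtract $(L+1/L)/2$ from $K_{ij}$. By \eqref{eq:chi},
the $j$th integral is then at most $(L-1/L)\sqrt{2\beta_j}$ in absolute value. By convexity,
$\sum_i(G_i-F_i)^2\le2(L-1/L)^2\beta$. Minkowski's inequality gives
\[
\Big(\sum_i\E_\theta w_i^2\Big)^{1/2}\le(3L-1/L)\sqrt{2L\beta}.
\]
Finally $3L-1/L\le2L^2$, because $2L^3-3L^2+1=(L-1)^2(2L+1)$. Therefore
\begin{equation}\label{eq:second}
\sum_i\E_\theta w_i^2\le8L^5\beta.
\end{equation}

\smallskip\noindent\emph{Step 4: Part (a).}
Another expression for $w_i$ is
\[
w_i=\frac2{n-1}\sum_{j\ne i}\E\big[\sqrt{f_jg_j}\,\sinh(\lambda_i-\lambda_j)\mid s_i\big],
\]
so $|w_i|\le2L\sinh(\log L)=L^2-1$. Take $\eta=1/(2L^{15/2})$. Then
$\eta|w_i|\le(1-L^{-2})/2\le\log L$, and Taylor's theorem gives
$e^{-\eta w_i}\le1-\eta w_i+\frac L2\eta^2w_i^2$. By independence, \eqref{eq:mean} and
\eqref{eq:second},
\[
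\Prob_\theta[T(\theta,\omega)\le0]\le\prod_i\E_\theta e^{-\eta w_i}
\le\exp\big(-4\eta L^{-3/2}\beta+4\eta^2L^6\beta\big)=e^{-\beta/L^9}.
\]

\smallskip\noindent\emph{Step 5: Part (b).}
Let $\phi_\omega\in[0,1]$ be the probability that the observer names $\omega$, as a function of
the signals. Let $\Lambda=\prod_ig_i/f_i$. By \eqref{eq:chi},
\begin{equation}\label{eq:renyi}
\E_\theta\Lambda^2=\prod_i\Big(1+\E\frac{(f_i-g_i)^2}{f_i}\Big)\le e^{8L\beta(\theta,\omega)}.
\end{equation}
By Cauchy--Schwarz,
$(1-\delta)^2\le(\E_\theta[\phi_\omega\Lambda])^2\le\E_\theta[\phi_\omega]\,
e^{8L\beta(\theta,\omega)}$. Since $\sum_{\omega\ne\theta}\E_\theta\phi_\omega\le\delta$,
\[
\sum_{\omega\ne\theta}e^{-8L\beta(\theta,\omega)}\le\frac\delta{(1-\delta)^2}.
\]
Replication multiplies $\beta$ by $r$ and leaves $L$ unchanged. By part (a) and a union bound,
the error probability of the rule on the replica is at most
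\[
\sum_{\omega\ne\theta}e^{-16L\beta(\theta,\omega)}
\le\Big(\sum_{\omega\ne\theta}e^{-8L\beta(\theta,\omega)}\Big)^2
\le\frac{\delta^2}{(1-\delta)^4}\le\delta,
\]
where the last step uses $\delta\le1/4$.

\smallskip\noindent\emph{Step 6: Part (c).}
By part (a), the rule's rate is at least $L^{-9}\min_{\theta\ne\omega}\beta_1(\theta,\omega)$.
Let $\varphi(t)=\log\E[f_1^{1-t}g_1^t]$. By \citet{Chernoff}, the larger error probability of a
test between $\theta$ and $\omega$ cannot decay at a rate above
$C=-\min_{t\in[0,1]}\varphi(t)$. It suffices to show that $C\le L^2\beta_1$. Now $\varphi''(t)$
is the variance of $2\lambda_1$ under the law with density proportional to $f_1^{1-t}g_1^t$. Any
two of these laws have a density ratio at most $L^2$. Hence $v\le\varphi''\le L^2v$ on $[0,1]$
for some $v\ge0$. As $\varphi(0)=\varphi(1)=0$, we get $\beta_1=-\varphi(1/2)\ge v/8$ and
$C\le L^2v/8$.
\end{proof}

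\begin{proof}[Proof of Theorem \ref{thm:robust}]
Let $w_i$ be the $i$th term of \eqref{eq:U}. On the event $u_i>0$,
\[
w_i=\frac1{n-1}\sum_{j\ne i}\E[u_j(x_i-x_j)\mid s_i].
\]
Put $d=x_I-x_J$. By \eqref{eq:bayes}, the identity $b_i(\theta)=u_ix_i$, and the symmetry of
$(I,J)$,
\[
p(\theta)\E_\theta U=n\E[u_Iu_Jx_Id]=\tfrac n2\E[u_Iu_Jd^2]=p(\theta)D.
\]
By convexity, $e^{-\eta uy}-1\le u(e^{-\eta y}-1)$ for $u\in[0,1]$ and real $y$. Combining this
with Jensen's inequality and symmetrizing again,
\begin{align*}
p(\theta)\sum_i\big(\E_\theta e^{-\eta w_i}-1\big)
&\le n\E\big[u_Iu_Jx_I(e^{-\eta d}-1)\big]\\
&=\tfrac n2\E\big[u_Iu_J\big((x_I+x_J)(\cosh\eta d-1)-d\sinh\eta d\big)\big].
\end{align*}
Now $x_I+x_J\le2$ and $2(\cosh y-1)\le y\sinh y$. So the inner bracket is at most
$-(1-\eta)d\sinh\eta d\le-\eta(1-\eta)d^2$. Using $y\le e^{y-1}$, it follows that
\[
\prod_i\E_\theta e^{-\eta w_i}\le e^{-\eta(1-\eta)D}.
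\]
No independence has been used so far. H\"older's inequality across the $\chi$ groups, followed
by independence within each group, gives
$\E_\theta e^{-\eta U/\chi}\le\prod_i(\E_\theta e^{-\eta w_i})^{1/\chi}$. This completes the
proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:info}]
(a) Let $t=p(\theta)+p(\omega)$, $\pi=p(\theta)/t$, and
$\phi_j=\min_{\tilde\theta}f_{j\tilde\theta}$. The function $y\mapsto\E[u_i(x_i-y)^2]$ is
minimized at $y=\E[u_ix_i]/\E[u_i]=\pi$. By \eqref{eq:K}, $K_{ij}\ge\phi_j$, so integrating
first over $s_i$ gives
\[
\E[u_iu_j(x_i-x_j)^2]\ge\E[\phi_ju_j]\;\E[u_i(x_i-\pi)^2].
\]
Since $u_j\ge t\phi_j$ and $\E\phi_j=o_j$, the first factor is at least $t\,o_j^2$. For the
second, $u_i(x_i-\pi)=p(\theta)p(\omega)(f_i-g_i)/t$, and
$u_i\le t(\sqrt{f_i}+\sqrt{g_i})^2$. So the second factor is at least
$2p(\theta)^2p(\omega)^2t^{-3}(1-e^{-\beta_i})$. Average over $j\ne i$, sum over $i$, and divide
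by $2p(\theta)$.

(b) In state $\theta$, almost surely $\theta$ is not discarded. If $\mathcal I(\omega)$ and
$\mathcal I(\theta)$ are mutually singular, then $\omega$ is almost surely discarded. Suppose
they are not. The ratio $D(\theta,\omega)/n$ does not depend on $n$, so by
Theorem \ref{thm:robust} it suffices to show that it is positive. Suppose it is zero. In states
$\theta$ and $\omega$ we have $u_1u_2>0$ almost surely, so $x_1=x_2$ almost surely. By
independence, $x_1$ is constant under $\mathcal I(\theta)$ and constant under
$\mathcal I(\omega)$. The two constants agree, because the measures are not singular. Then $f_1$
and $g_1$ are proportional, so $\mathcal I(\theta)=\mathcal I(\omega)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:votes}]
Apply \eqref{eq:bayes} to each sum in \eqref{eq:V}. In the first, $b_i(\theta)/c_i=1$. In the
second, $b_i(\theta)/c_i=b_i(\theta)/b_i(\omega)$. Thus
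\[
\frac{p(\theta)}n\E_\theta V=\Prob[v_I=\theta,v_J=\omega]
-\E\Big[\one\{v_I=\omega,v_J=\theta\}\frac{b_I(\theta)}{b_I(\omega)}\Big].
\]
Interchanging $I$ and $J$ in the first term gives the formula. Its integrand is nonnegative by
the definition of a vote.

Now let signals be conditionally i.i.d. Since $b_1(\theta)\ge1/m$ when $v_1=\theta$,
\eqref{eq:bayes} gives $\mu=\Prob_\theta[v_1=\theta]>0$. So $\theta$ receives a vote except with
probability $(1-\mu)^n$. An answer $\omega$ with $\Prob_\theta[v_1=\omega]=0$ almost surely
receives none. For any other $\omega\ne\theta$, keep only the contribution of state $\theta$ in
the formula:
\[
\gamma:=\frac{\E_\theta V}n\ge\mu\,
\E_\theta\Big[\one\{v_1=\omega\}\Big(1-\frac{b_1(\theta)}{b_1(\omega)}\Big)\Big]>0.
\]
The inequality is strict because votes are unique. Under $\Prob_\theta$, $V$ is a sum of $n$
i.i.d.\ terms in $[-m,m]$ whose law does not depend on $n$. Hoeffding's inequality gives
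$\Prob_\theta[V\le0]\le e^{-n\gamma^2/(2m^2)}$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordinal}(a)]
Suppose the regular environment $(p,\mathcal I)$ in state $1$ and the regular environment
$(p',\mathcal I')$ in state $2$ produce the same data. For each state $j$, fix a type that votes
for $j$ and call it type $j$. Let $N_j(s)=p(j)\mathcal I(j)[s]$, so that type $s$ votes for the
$j$ that maximizes $N_j(s)$. Let $A$ be the matrix with rows $A_j=N_j/\sqrt{p(j)}$. Define $N'$
and $A'$ in the same way.

The positive matrix $Q$ determines the ex-ante type distribution $P$, through
$P(s)Q_{s,s'}=P(s')Q_{s',s}$. It therefore determines $A^TA=\operatorname{diag}(P)Q$. As $A$ and
$A'$ have rank $m$, we have $A'=OA$ for an orthogonal matrix $O$. The realized distributions
agree, so $A'_2$ is a positive multiple of $A_1$. The rows of $A$ are independent, so row $2$ of
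$O$ is a positive multiple of the first unit vector, and hence equals it. Thus $A'_2=A_1$.
Summing entries gives $p'(2)=p(1)$, and so $N'_2=N_1$. The votes of types $1$ and $2$ now give
\begin{equation}\label{eq:votes}
N'_1(1)>N'_2(1)=N_1(1)>N_2(1),\qquad N'_1(2)<N'_2(2)=N_1(2)<N_2(2).
\end{equation}
If $m=2$, then $N'_1=P-N'_2=P-N_1=N_2$, which contradicts \eqref{eq:votes}.

Let $m=3$. Put $y_s=(A_2(s),A_3(s))\in\mathbb R^2$ and $\bar y=\sum_sy_s$. The remaining
$2\times2$ block of $O$ is orthogonal. So each of the pairs $(N_2,N_3)$ and $(N'_1,N'_3)$ has
the form
\[
\big(\langle\bar y,e\rangle\langle y_s,e\rangle,\
\langle\bar y,\tilde e\rangle\langle y_s,\tilde e\rangle\big)
\]
for an orthonormal basis $(e,\tilde e)$ in which every $y_s$ has positive coordinates. Each pair
sums to $\langle\bar y,y_s\rangle$.

Measure angles from $\bar y$, and let $\phi_s$ be the angle of $y_s$. In such a basis, one
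vector has angle $-\alpha$ and the other has angle $\pi/2-\alpha$, where $\alpha$ and every
$\alpha+\phi_s$ lie in $(0,\pi/2)$. Call the state attached to the former vector the \emph{left}
state. Its share of $\langle\bar y,y_s\rangle$ is
\[
h_s(\alpha)=\frac{\cos\alpha\,\cos(\alpha+\phi_s)}{\cos\phi_s},\qquad\text{with}\qquad
h_s'(\alpha)=-\frac{\sin(2\alpha+\phi_s)}{\cos\phi_s}<0.
\]
The admissible values of $\alpha$ form an interval. Hence the left states of the two
environments are ordered: one of them has a weakly larger share at every type.

Orient the plane so that state $2$ is the left state of the first environment. If state $1$ is
the left state of the second, then $N'_1-N_2$ does not change sign, which contradicts
\eqref{eq:votes}. So state $3$ is the left state of the second. Type $3$ votes for $3$, so
$N'_3(3)>\frac12\langle\bar y,y_3\rangle>N_2(3)$. It follows that $N'_3\ge N_2$ at every type.
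By \eqref{eq:votes}, $N'_3(2)\ge N_2(2)>N'_2(2)$. Then type $2$ does not vote for $2$ in the
second environment, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordinal}(b)]
I construct a random regular environment in which $Q$ and the rankings are constant, and the
states $2,\dots,m-1$ generate almost the same distribution of data. Call these states
\emph{inner}, and call states $1$ and $m$ \emph{outer}. The types $s=1,\dots,m$ are equally
likely ex ante. Fix nonzero numbers $-1=z_1<\dots<z_m=1$ with sum zero.

\smallskip\noindent\emph{Step 1: Random lines.}
I first choose lines $\ell_j(z)=p_j+\gamma_jz$, one for each state. Fix $z^*<1$ larger than
$|z_s|$ for all $1<s<m$, and fix a small $g>0$. Define $p_0$ and $h$ by $h=p_0+gz^*$ and
$2p_0+(m-2)h=1$. Both tend to $1/m$ as $g\to0$. In the \emph{base configuration},
$\ell_1(z)=p_0-gz$, $\ell_m(z)=p_0+gz$, and all inner lines equal $h$. All lines are positive on
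$[-1,1]$. Line $1$ is highest at $z_1$, line $m$ is highest at $z_m$, and the inner lines are
highest at the other $z_s$. The only ties at the points $z_s$ are among inner lines. Put
$\sigma^2=2g^2/p_0$.

Next fix lines $c_j+d_jz$ for the inner $j$, with no ties at any $z_s$, such that the $j$th is
highest at $z_j$. A small perturbation of the tangent lines $2z_jz-z_j^2$ will do. Let $\zeta$
be uniform on $[-\rho,\rho]^2$. For $0<\delta<\rho$ and inner $j$, set
\[
(p_j,\gamma_j)=(h,0)+\zeta+\delta\,(c_j,d_j).
\]
Choose the outer lines so that $p_1=p_m$, $\gamma_1<\gamma_m$, and
\begin{equation}\label{eq:constraints}
\sum_jp_j=1,\qquad\sum_j\gamma_j=0,\qquad\sum_j\gamma_j^2/p_j=\sigma^2.
\end{equation}
These conditions determine $p_1$, $\gamma_1+\gamma_m$ and $\gamma_1^2+\gamma_m^2$. For small
$\rho$ they have a unique solution, which tends to the base configuration as $\rho\to0$. So for
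small $\rho$ all lines are positive at every $z_s$, their ranking there is strict and does not
depend on $\zeta$, and line $s$ is highest at $z_s$.

\smallskip\noindent\emph{Step 2: Random environments.}
By \eqref{eq:constraints}, the vectors $(\sqrt{p_j})_j$ and $(\gamma_j/(\sigma\sqrt{p_j}))_j$
are orthonormal. Make them the first two columns of an orthogonal matrix $O$, and draw the other
columns as a uniformly random orthonormal basis of their orthogonal complement. Fix a basis
$\psi_3,\dots,\psi_m$ of the vectors in $\mathbb R^m$ orthogonal to $\one$ and $z$. For
$\tau>0$, define
\[
\xi(s)=\big(1,\ \sigma z_s,\ \tau\psi_3(s),\dots,\tau\psi_m(s)\big),\qquad
b_s(j)=\sqrt{p_j}\,\langle O_{j\cdot},\xi(s)\rangle.
\]
Then $\sum_jb_s(j)=1$ and $\frac1m\sum_sb_s(j)=p_j$. Also $b_s(j)=\ell_j(z_s)+O(\tau)$,
uniformly in $\zeta$ and $O$. For small $\tau$, the beliefs are therefore positive and have the
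rankings of Step 1. They are generated by the prior $p(j)=p_j$ and the experiment
\begin{equation}\label{eq:exp}
\mathcal I(j)[s]=\frac{b_s(j)}{mp_j}=\frac{\langle O_{j\cdot},\xi(s)\rangle}{m\sqrt{p_j}}.
\end{equation}
The vectors $\xi(s)$ are linearly independent, so $B$ is invertible and the environment is
regular. Since $O$ is orthogonal,
$Q_{s,s'}=\sum_jb_s(j)\mathcal I(j)[s']=\langle\xi(s),\xi(s')\rangle/m$, which is not random.

\smallskip\noindent\emph{Step 3: The bound.}
The only random datum in state $j$ is $\mathcal I(j)$. Given $\zeta$, the first two entries of
$O_{j\cdot}$ are functions of $(p_j,\gamma_j)$. The remaining entries are uniform on the sphere
in $\mathbb R^{m-2}$ of squared radius $1-p_j-\gamma_j^2/(\sigma^2p_j)$. By \eqref{eq:exp}, the
conditional law of $\mathcal I(j)$ is thus a function of $(p_j,\gamma_j)$, and it is the same
function for every $j$.

For inner $j$ and $k$, the pairs $(p_j,\gamma_j)$ and $(p_k,\gamma_k)$ are uniform on two squares
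of side $2\rho$ that differ by a shift of order $\delta$. Their laws are within total variation
distance $C\delta/\rho$, where $C$ depends only on the fixed numbers $c_j$ and $d_j$. The same
is then true of the laws of $\mathcal I(j)$ and $\mathcal I(k)$.

Let $\pi_j$ be the probability, averaged over the random environment, that the procedure names
$j$ in state $j$. Comparing each inner state with state $2$ gives
$\sum_{j=2}^{m-1}\pi_j\le1+mC\delta/\rho$. The average ex-ante accuracy is therefore at most
$\bar p\,(3+mC\delta/\rho)$, where $\bar p$ is the supremum of the $p_j$ over the family. Choose
$g$, then $\rho$, then $\delta$, and finally $\tau$ small enough. This bound is then at most
$3/m+\varepsilon$, and some environment in the family does no better than the average.
\end{proof}

\section{Additional Results and Discussion}
\subsection{Real-Valued States}\label{app:real}

Many questions ask for a quantity. Let $\Theta=[0,1]$, let the prior have a positive density
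$p$, and let signals be conditionally independent and $L$-bounded. Take jointly measurable
densities $f_{i\theta}(s)$ that satisfy the bound pointwise. Experts report the posterior density
$b_i(\theta)=p(\theta)f_{i\theta}(s_i)$ and the corresponding prediction $a_i$.

Let $\mathcal G$ be the grid in $[0,1]$ with spacing $1/\lceil\sqrt n\,\rceil$. For
$t\in\mathcal G$, define
\[
r(t)=\max\{|t-\omega|:\ \omega\in\mathcal G,\ T(t,\omega)\le0\},
\]
the distance to the farthest grid point that $t$ fails to beat. Let $\hat\theta$ minimize $r$.

\begin{prop}
Suppose $c\,n|\theta-\omega|^2\le\beta(\theta,\omega)\le C\,n|\theta-\omega|^2$ for all
$\theta,\omega$, where $c>0$. There is a constant $C'$, depending only on $c$, $C$ and $L$, such
that for all $\theta$ and $x\ge0$,
\[
\Prob_\theta\big[\sqrt n\,|\hat\theta-\theta|\ge x+1\big]\le C'e^{-cx^2/(4L^9)}.
\]
\end{prop}

\begin{proof}
The proofs of Theorem \ref{thm:main}(a) and of \eqref{eq:renyi} apply unchanged, with an integral
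in place of the sum in \eqref{eq:K}. Let $\theta_0$ be a grid point nearest to $\theta$. Since
$T$ is antisymmetric, $|t-t'|\le\max\{r(t),r(t')\}$ for all $t,t'\in\mathcal G$. Hence
$|\hat\theta-\theta|\le r(\theta_0)+n^{-1/2}$.

Let $E$ be the event $\sqrt n\,r(\theta_0)\ge x$. The grid spacing is at least
$1/(2\sqrt n)$, so by Theorem \ref{thm:main}(a),
\[
\Prob_{\theta_0}[E]\le\sum_{\omega\in\mathcal G:\ \sqrt n|\omega-\theta_0|\ge x}
e^{-cn|\omega-\theta_0|^2/L^9}\le e^{-cx^2/(2L^9)}\sum_{k\in\mathbb Z}e^{-ck^2/(8L^9)}.
\]
Finally $\beta(\theta_0,\theta)\le C$, so Cauchy--Schwarz and \eqref{eq:renyi} give
$\Prob_\theta[E]\le e^{4LC}\,\Prob_{\theta_0}[E]^{1/2}$.
\end{proof}

\end{document}
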